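# Kolosov's theorem from the orthogonality of three vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolosov's theorem says that a rigid body with a fixed point in an axially symmetric field, with zero angular momentum about the axis, moves like a particle on its inertia ellipsoid after a change of time. We give a direct proof. After a linear change of variables, Euler's equation is the particle's equation crossed with the normal to the ellipsoid. The only lemma is a one-line identity for three orthogonal vectors. No reduction theorem, symplectic form, connection or local chart is used.

## 1. The theorem and earlier proofs

### Setting

Let $R\in SO(3)$ be the position of the body. Its angular velocity $\omega$ in the body is defined by $\dot Ry=R(\omega\times y)$ for $y\in\mathbb R^3$. Let $I=\operatorname{diag}(A,B,C)$ be the inertia matrix, with $A,B,C>0$.

Let $e$ be a unit vector along the symmetry axis of the field, and put $\gamma=R^{-1}e$. Two positions have the same $\gamma$ exactly when they differ by a rotation about $e$. The potential is therefore a smooth function $U(\gamma)$ on the unit sphere, which we extend smoothly to $\mathbb R^3$. The Lagrangian is $L=\frac12 I\omega\cdot\omega-U(\gamma)$, and the motion obeys the Euler–Poisson equations

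$$
\dot\gamma=\gamma\times\omega,\qquad I\dot\omega+\omega\times I\omega=\gamma\times\nabla U. \tag{1}
$$

The first equation is the derivative of $R\gamma=e$. The second is the balance of angular momentum, or equivalently Hamilton's principle for $L$. Indeed, a variation $\delta R\,y=R(\eta\times y)$ with fixed endpoints gives $\delta\omega=\dot\eta+\omega\times\eta$ and $\delta\gamma=\gamma\times\eta$, so

$$
\delta\int L\,dt=-\int\eta\cdot(I\dot\omega+\omega\times I\omega-\gamma\times\nabla U)\,dt .
$$

The energy $H=\frac12I\omega\cdot\omega+U$ and the momentum $J=I\omega\cdot\gamma$ are conserved. The *reduced system at zero momentum* consists of the motions with $J=0$, taken modulo rotations about $e$. Thus it is system (1) on

$$
\mathcal P=\{(\gamma,\omega): |\gamma|=1,\ I\omega\cdot\gamma=0\}.
$$

This is the reduced system of [2], where it is written in the equivalent variables $(\gamma,\dot\gamma)\in TS^2$.

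Put $S=I^{1/2}$ and $D=ABC$. The map $x=S^{-1}\gamma$ takes the unit sphere onto the ellipsoid

$$
E=\{Ax_1^2+Bx_2^2+Cx_3^2=1\}.
$$

Let $d\sigma$ be the Euclidean line element of $E$. Define

$$
n=Ix,\qquad a=\frac{D}{|n|^2}=\frac{ABC}{A^2x_1^2+B^2x_2^2+C^2x_3^2},\qquad V(x)=U(Sx).
$$

The vector $n$ is normal to $E$ at $x$.

**Theorem 1 (Kolosov [1]; Kharlamov [2, Theorem 4]).**

**(a)** *The map*

$$
\Phi(\gamma,\omega)=(x,v)=\bigl(S^{-1}\gamma,\ aS^{-1}(\gamma\times\omega)\bigr)
$$

*is a diffeomorphism $\mathcal P\to TE$. Let $h$ be any real number. Together with the time change $dt=a\,d\tau$, the map $\Phi$ takes the reduced motions of energy $h$ bijectively to the zero-energy motions of a unit mass on $E$ in the potential*

$$
W=a(V-h)=\frac{ABC\,(V-h)}{A^2x_1^2+B^2x_2^2+C^2x_3^2}.
$$

**(b)** *Every motion of a free body ($U=0$) has $J=0$ for a suitable axis $e$. For $h>0$, the reduced motions of a free body are, up to a constant rescaling of time, the geodesic flow on $E$ of the metric*

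$$
d\Sigma=\sqrt{ha}\,d\sigma=\sqrt{hABC}\,(A^2x_1^2+B^2x_2^2+C^2x_3^2)^{-1/2}\,d\sigma .
$$

### Earlier proofs

The theorem was formulated by Kolosov [1]. Kharlamov [2] gave a complete proof in three stages.

1. He proves that the reduced system is Lagrangian, by constructing its symplectic form and Legendre transformation.
2. He computes the reduced Lagrangian in Euler angles and transfers it to $E$.
3. He changes time in Lagrange's equations, and uses the Maupertuis principle for part (b).

The shortest earlier route I know replaces the Euler angles by the vector formula $\omega=\dot\gamma\times I\gamma/(I\gamma\cdot\gamma)$ and substitutes it into the kinetic energy. This is done in [3, formulas (68)–(70)], where the formula is credited to Kolosov. That route still needs a reduction theorem to show that the substituted Lagrangian governs the reduced motion.

Related work includes the treatment of rigid-body geodesic flows by Bolsinov, Kozlov and Fomenko [4], and Yehia's more general isomorphism between a body and a particle on an ellipsoid [5]. Perelomov [6] relates the ordinary geodesics of an ellipsoid to the Clebsch system by a direct calculation. He uses a different map, and his particle has no potential.

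### What is new

The statement is classical, and the contribution is the proof. We use the variable $w=S\omega/\sqrt D$, which is tangent to $E$ exactly when $J=0$. The three vectors $n$, $w$ and $\dot x$ are then mutually orthogonal. This gives identity (5) below, which replaces both stage 1 and stage 2 by one differentiation. I have not found this argument in the literature.

The time change and the choice of axis in (b) are those of [2]. The proof is valid on all of $E$, including turning points and equilibria, and it gives both directions at once.

Section 2 is the whole proof of Theorem 1. For completeness, Sections 3 and 4 give short proofs of the other four theorems of [2].

## 2. Proof of Theorem 1

**Lemma.** *If $p,q,r\in\mathbb R^3$ are mutually orthogonal and have equal length, then*

$$
p\times Ip+q\times Iq+r\times Ir=0 .
$$

*Proof.* The matrix with columns $p,q,r$ is a multiple of an orthogonal matrix, so its rows are orthogonal. The first component of the sum is thus $(C-B)(p_2p_3+q_2q_3+r_2r_3)=0$, and likewise for the other two. ∎

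**Step 1: a linear change of variables.** Put $w=S\omega/\sqrt D$, and note that $S\gamma=n$ and $S\nabla U=\nabla V$. Since $S$ is diagonal with determinant $\sqrt D$, we have $Sp\times Sq=\sqrt D\,S^{-1}(p\times q)$ for all $p,q$. Apply $S^{-1}$ to the first equation of (1) and $\sqrt D\,S^{-1}$ to the second. They become

$$
\dot x=n\times w,\qquad D(\dot w+w\times Iw)=n\times\nabla V. \tag{2}
$$

Also $J=\sqrt D\,n\cdot w$ and $H=\frac12D|w|^2+V$.

So $J=0$ says that $w$ is tangent to $E$. For tangent vectors $v$ and $w$, the equality $a|n|^2=D$ gives

$$
v=a\,n\times w\quad\Longleftrightarrow\quad Dw=v\times n. \tag{3}
$$

Hence $\Phi$ is a diffeomorphism. Moreover $|v|^2=aD|w|^2$, so

$$
\tfrac12|v|^2+W=a(H-h). \tag{4}
$$

Thus energy $h$ for the body corresponds to energy $0$ for the particle.

**Step 2: the key identity.** Let $x(t)$ be any smooth curve on $E$. Let $w(t)$ be the unique tangent vector with $\dot x=n\times w$, so that $v=a\dot x$. The vectors

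$$
\dot x,\qquad |n|\,w,\qquad |w|\,n
$$

are mutually orthogonal, and each has length $|n||w|$. Differentiate $Dw=v\times n$, using $\dot n=I\dot x$:

$$
\begin{aligned}
D(\dot w+w\times Iw)
&=\dot v\times n+a\bigl(\dot x\times I\dot x+|n|^2\,w\times Iw\bigr)\\
&=\bigl(\dot v+a|w|^2In\bigr)\times n\\
&=\bigl(\dot v-\tfrac12|\dot x|^2\nabla a\bigr)\times n .
\end{aligned}\tag{5}
$$

The second line is the Lemma. The third uses $\nabla a=-2a\,In/|n|^2$ and $|\dot x|=|n||w|$. Comparing with (2), we see that $x(t)$ is a reduced motion if and only if

$$
\dot v-\tfrac12|\dot x|^2\nabla a+\nabla V\quad\text{is normal to }E. \tag{6}
$$

**Step 3: the change of time.** The function $a$ is positive on the compact surface $E$, so $dt=a\,d\tau$ is a globally invertible change of time. Write $'$ for $d/d\tau$. Then $x'=v$ and $x''=a\dot v$.

By (4), the conditions $H=h$ and $\frac12|x'|^2+W=0$ are the same. Both say that $\frac12a|\dot x|^2=h-V$. Along any curve satisfying this condition, $a$ times the vector in (6) is

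$$
x''+(V-h)\nabla a+a\nabla V=x''+\nabla W .
$$

So (6) holds if and only if $x''+\nabla W$ is normal to $E$. This is Newton's law for a unit mass constrained to $E$ in the potential $W$, which proves (a).

**The free body.** If $U=0$, then (1) shows that the vector $RI\omega$ is constant. Choose $e$ orthogonal to it. Then $J=RI\omega\cdot e=0$.

With $V=0$ and $v=a\dot x$, condition (6) is Lagrange's equation on $E$ for $\frac12a|\dot x|^2$. This is the geodesic equation of $a\,d\sigma^2$, and hence of its constant multiple $d\Sigma^2=ha\,d\sigma^2$. The condition $H=h$ only fixes the speed, $d\Sigma/dt=\sqrt2\,h$. This proves (b). ∎

## 3. Three motions periodic in rotating frames

As in [2], this corollary uses the Lusternik–Schnirelmann theorem [7, 8]: *every smooth Riemannian metric on the two-sphere has at least three geometrically distinct simple closed geodesics.*

**Corollary ([2, Theorem 5]).** *If $h>\max_{S^2}U$, there are at least three motions with $J=0$ and $H=h$, each periodic in a frame rotating uniformly about $e$.*

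*Proof.* The function $\rho=-W$ is positive on $E$. Take one of three distinct closed geodesics $x(s)$ of $\rho\,d\sigma^2$, parametrized so that $\rho|x_s|^2=2$. Put $ds=\rho\,d\tau$. Then $\frac12|x'|^2+W=0$. The geodesic equation says that

$$
(\rho x_s)_s-\tfrac12|x_s|^2\nabla\rho=\rho^{-1}(x''+\nabla W)
$$

is normal to $E$. Theorem 1 therefore gives a periodic reduced motion $(\gamma,\omega)$ of energy $h$. Let $T$ be its period and $R(t)$ a corresponding motion of the body.

Write $Q_\alpha$ for the rotation about $e$ through the angle $\alpha$. Since $\gamma(T)=\gamma(0)$, we have $R(T)=Q_\alpha R(0)$ for some $\alpha$. Since $\omega$ is $T$-periodic, uniqueness of solutions gives $R(t+T)=Q_\alpha R(t)$. Hence $Q_{-\alpha t/T}R(t)$ is $T$-periodic. The three motions obtained have distinct projections to $E$. ∎

## 4. The general reduction theorems

This section is independent of the preceding ones. It proves Theorems 1–3 of [2] by completing a square. The method is the classical one of Routh (see [9] for a modern account), and I claim no novelty for it.

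Let $M\to N$ be a principal bundle with group $G=\mathbb R^k\times\mathbb T^\ell$. Let $L$ be the kinetic energy of a $G$-invariant Riemannian metric minus a $G$-invariant potential $V_0$. A *standard chart* is a coordinate disc $O\subset N$ together with a trivialization of the bundle over it. In the resulting coordinates $(q,\theta)\in O\times G$,

$$
L=\tfrac12g(\dot q,\dot q)+\tfrac12(\dot\theta+b\dot q)\cdot\Lambda(\dot\theta+b\dot q)-V_0(q).
$$

Here $g,b,\Lambda$ depend only on $q$, and $g,\Lambda$ are positive definite. The matrix $\Lambda$ is the Gram matrix of the generators of the action, so it is independent of the chart.

The momentum $J=L_{\dot\theta}=\Lambda(\dot\theta+b\dot q)$ is conserved. Fix a value $\mu$. The *reduced motions* are the projections to $N$ of the motions with $J=\mu$. For an invariant function $f$ of position and velocity, let $\langle f\rangle$ be the function of $(q,\dot q)$ obtained by solving $J=\mu$ for $\dot\theta$. The *Routhian* of the chart is

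$$
\mathcal R_O=\langle L-\mu\cdot\dot\theta\rangle=\langle L\rangle+\mu\cdot b\dot q-\mu\cdot\Lambda^{-1}\mu . \tag{7}
$$

We regard one-forms as functions linear in velocity. A change of trivialization has the form $\theta\mapsto\theta+\chi(q)$, so each difference $\mathcal R_O-\mathcal R_{O'}$ is a closed one-form. On the cover by all standard charts, these differences form a Čech cocycle with values in the sheaf $\mathcal Z^1$ of closed one-forms. Let $c\in H^1(N,\mathcal Z^1)$ be its class.

Any cover by standard charts is a subcover of this one, so it defines the same class. By the definition of Čech cohomology, $c=0$ means that on some standard cover there are closed one-forms $\beta_O$ for which the functions $\mathcal R_O+\beta_O$ agree on overlaps.

**Theorem 2 ([2, Theorems 1–3]).**

**(a)** *Over $O$, the reduced motions are exactly the solutions of Lagrange's equations for the regular Lagrangian $\mathcal R_O$. In particular, if $\mu=0$, then $\langle L\rangle$ is a global Lagrangian.*

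**(b)** *The reduced system has a global Lagrangian $\langle L\rangle+F+P$, with $F$ a one-form and $P$ a function on $N$, if and only if $c=0$.*

*Proof.* (a) Expanding the right side verifies the identity

$$
L=\mathcal R_O+\mu\cdot\dot\theta+\tfrac12(J-\mu)\cdot\Lambda^{-1}(J-\mu).
$$

The middle term is locally a total derivative. All first partial derivatives of the last term vanish where $J=\mu$. Hence $L$ and $\mathcal R_O$ have the same Euler–Lagrange expressions along every curve with $J\equiv\mu$.

Every curve $q(t)$ lifts to such a curve, by integrating $\dot\theta=\Lambda^{-1}\mu-b\dot q$. Since $\mathcal R_O$ depends only on $(q,\dot q)$ and has velocity Hessian $g$, this proves (a).

(b) Adding a one-form $\beta$ and a function $p$ to a Lagrangian changes its Euler–Lagrange expression by

$$
\iota_{\dot q}\,d\beta-dp. \tag{8}
$$

If $c=0$, the functions $\mathcal R_O+\beta_O$ glue to one function. It is a Lagrangian for the reduced system by (a) and (8), and it has the required form by (7).

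Conversely, let $\mathcal L=\langle L\rangle+F+P$ be a global Lagrangian. By (7), $\mathcal L=\mathcal R_O+\beta_O+p$, where $\beta_O$ is a one-form on $O$ and $p=P+\mu\cdot\Lambda^{-1}\mu$ is globally defined. A reduced motion passes through every $(q,\dot q)$, and it solves the equations of both $\mathcal L$ and $\mathcal R_O$. So (8), with $\beta=\beta_O$, vanishes identically. Its part linear in $\dot q$ gives $d\beta_O=0$. The functions $\mathcal R_O+\beta_O=\mathcal L-p$ agree on overlaps, so $c=0$. ∎
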